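# Semi-cyclic holey group divisible designs with block size three: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Wang and Chang stated existence theorems for semi-cyclic holey group divisible designs with block size three and type $(n,m^t)$, for $n=3$ and for odd $t$. We give a short proof, checkable by hand, based on one lemma that treats all even $m$ at once. Their theorem for odd $t$ is false as stated: no design exists when $t=3$ and $n\equiv2\pmod 3$. We prove all their other assertions, and our constructions also cover the cases they left open.

## 1. Introduction

Let $n\ge3$, $t\ge2$, $m\ge1$, and let $V$ be an $n$-set. A *3-SCHGDD of type $(n,m^t)$* is given by a family of 3-subsets of $V\times\mathbb Z_{mt}$, called base blocks, each with three distinct first coordinates. For all $i\ne j$, the differences $y-x$ with $(i,x),(j,y)$ in a common base block must be exactly the elements of $\mathbb Z_{mt}$ not divisible by $t$, each occurring once. We call such a design a $D(n,m,t)$. A $D(3,m,t)$ is equivalent to a $(3,mt;m)$ cyclic holey difference matrix.

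**Theorem A.** *A $D(3,m,t)$ exists if and only if $t\ge3$, $(t-1)m$ is even, and $m$ is odd when $t=3$.*

**Theorem B.** *Let $n\ge4$ and let $t\ge3$ be odd. A $D(n,m,t)$ exists if and only if $6\mid (t-1)n(n-1)m$, except that none exists when*

1. *$(n,m,t)=(6,1,3)$, or*
2. *$t=3$ and $n\equiv2\pmod3$.*

### Previous work

Theorem A is Theorem 1.6 of Feng, Wang and Chang [1]. Their Theorem 1.7 is Theorem B without exception 2, and with two families left undecided, at $n=6$ and $n=8$. Their proofs use seven recursive constructions, extended Skolem and Langford sequences, perfect difference families and Weil's theorem. They also use the spectra of several other classes of designs, and long computer-generated tables.

Feng, Wang and Wei [2] quote both theorems, settle $n=6$, and treat many cases with $t$ even. The remaining cases are the subject of Wang, Feng, Pan and Wang [3], which I have not been able to consult. I know of no other proof of the two theorems of [1].

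### What is new

**A correction.** Theorem 1.7 of [1] asserts that a $D(n,m,3)$ exists when $n\equiv2\pmod3$ and $3\mid m$, and [2] repeats this. Section 2 shows that none of these designs exists. I am not aware of an earlier record of this fact.

The error is in Construction 3.2 of [1], which is used in Lemma 6.3 there to produce a $D(5,3,3)$, among others. Its map $(x,y)\mapsto y+wtx$ from $\mathbb Z_g\times\mathbb Z_{wt}$ to $\mathbb Z_{gwt}$ does not preserve differences.

**A short proof.** Most of the work in [1] concerns even $m$, because a design cannot be inflated by an even factor in the usual way. Our Lemma 2 shows that a *connected twofold* design can be inflated by every even factor, subject to one parity condition. The twofold designs we need are easy to write down. I claim novelty for this proof, not for the existence statements.

### Results used

We use no result of [1–3]. Besides the Fano plane and the affine plane of order 4, we use only the following classical facts. See [7] for the last three.

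* **Petersen [4].** Every bridgeless cubic multigraph has a perfect matching.
* **Mendelsohn [5].** The complete directed graph on $n\ge3$ vertices decomposes into directed 3-cycles if and only if $n\equiv0,1\pmod3$ and $n\neq6$.
* **Peltesohn [6].** Let $v\equiv1,3\pmod6$ and $v\ne9$. Then $\{d\in\mathbb Z_v:3d\ne0\}$ can be partitioned into 6-sets $\{\pm a,\pm b,\pm c\}$ with $a+b+c=0$.
* An idempotent quasigroup exists for every order $n\ge3$.

Several ideas are borrowed. Lemma 2(a), Lemma 4(a) and the composite step in Section 6 are standard product constructions, as in Constructions 3.4, 3.3 and 3.1 of [1]. Lifting a higher-index object from a quotient group is in the spirit of Buratti's strong difference families [8]. The zigzag in Section 4 resembles Rosa's labellings of cycles [9]. Section 6 uses the $\mathbb Z_5$-symmetry of [1, 2] and pairs of Mullin–Nemeth type [10]. Section 7 adapts the classical doubling constructions for triple systems [7].

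## 2. Triangles and the necessary conditions

An *arc* over $\mathbb Z_v$ is a symbol $(i,j;d)$, with $i\ne j$ in $V$ and *label* $d\in\mathbb Z_v$. Its *reverse* is $(j,i;-d)$. For distinct $i,j,k$ and $a+b+c=0$, the *triangle* $(i,j,k;a,b,c)$ consists of the arcs
$$(i,j;a),\qquad(j,k;b),\qquad(k,i;c).$$
It represents the base block $\{(i,0),(j,a),(k,a+b)\}$. Reversing all three arcs gives the same block, up to translation.

Let $t\mid v$. A *half* over $\mathbb Z_v$ is a set obtained by choosing one arc from each pair of mutually reverse arcs whose labels are not divisible by $t$. Thus **a $D(n,m,t)$ is a partition of some half over $\mathbb Z_{mt}$ into triangles.**

For a graph $\Gamma$ on $V$, we define a half and a design *on $\Gamma$* in the same way, using only arcs whose ends are adjacent in $\Gamma$. For fixed $m$ and $t$, designs on edge-disjoint graphs combine to give a design on their union.

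**Necessity in Theorems A and B.** A half has $(t-1)n(n-1)m/2$ arcs, and this number must be divisible by 3. For $t=2$ there are no triangles, since three odd labels cannot sum to zero.

Suppose $n=3$, $m$ is odd and $t$ is even. Orient every triangle as $(0,1,2;a,b,c)$. Each of $a,b,c$ runs through the elements not divisible by $t$. These cancel in pairs $\pm d$, except for $mt/2$. Summing over all triangles gives $3mt/2\equiv0\pmod{mt}$, which is false.

Now let $t=3$. Three nonzero residues modulo 3 with sum zero are equal. So we can orient every triangle to have all its labels $\equiv1\pmod3$. The triangles then partition the set of all arcs with such labels. On each ordered pair of vertices these labels sum to
$$\tau=1+4+\dots+(3m-2)=m(3m-1)/2 .$$
This has three consequences.

* Summing over all triangles gives $3m\mid n(n-1)\tau$, that is, $3\mid\binom n2(3m-1)$. Hence $n\not\equiv2\pmod3$. For example, a $D(5,3,3)$ would require $9\mid 20(1+4+7)=240$.
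* If $n=3$, summing only over the triangles directed $0\to1\to2\to0$ gives $3m\mid3\tau$. Hence $m$ is odd.
* If $m=1$, the triangles decompose the complete directed graph. Hence $n\ne6$. ∎

## 3. The lifting lemma

**Lemma 1.** *Suppose the sides of a finite family of triples are matched in pairs, with matched sides having the same two ends. Then we can call one side of each triple long and the other two short, so that matched sides are of the same kind.*

*Proof.* Form the cubic multigraph whose nodes are the triples and whose edges are the matched pairs of sides. For each point $i$, the triples through $i$ and their sides through $i$ form a 2-regular subgraph. So every edge lies on a cycle. By Petersen's theorem there is a perfect matching, and we call its sides long. ∎

Let $E$ be a set of arcs over $\mathbb Z_v$, and write $d_e$ for the label of $e$. Let $E^{(g)}$ be the set of arcs over $\mathbb Z_{gv}$ that reduce modulo $v$ to members of $E$. If $E$ is a half, then so is $E^{(g)}$.

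A *double cover* of $E$ is a family of triangles in $E$ that contains each arc of $E$ exactly twice. Two triangles are adjacent if they share an arc. This defines the *components* of the cover.

**Lemma 2.**

*(a) If $E$ can be partitioned into triangles, then so can $E^{(g)}$ for every odd $g$.*

*(b) Suppose $E$ has a connected double cover and*
$$2\sum_{e\in E}d_e\equiv v|E|\pmod{2v}.\tag{1}$$
*Then $E^{(g)}$ can be partitioned into triangles for every even $g$. When $v$ is odd, condition (1) just says that $|E|$ is even.*

*Proof.* (a) Represent the labels of a triangle by integers $a,b,c$ with sum 0. Replace it by the $g$ triangles on the same vertices with labels
$$a+uv,\qquad b+uv,\qquad c-2uv\qquad(0\le u<g).$$
Since $g$ is odd, these cover each lift of each of its arcs once.

(b) Put $g=2h$. Match the two occurrences of each arc and apply Lemma 1. If there are $L$ long arcs, then there are $2L$ triangles and $2L$ short arcs, so $|E|=3L$.

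For each short arc $e$, choose an integer $x_e\equiv d_e\pmod v$. Give the number $x_e$ to one of its two triangles, and $x_e+hv$ to the other. If a triangle $T$ receives $a$ and $b$, put $z_T=-a-b$. Replace $T$ by the $h$ triangles with labels
$$a+uv,\qquad b+uv,\qquad z_T-2uv\qquad(0\le u<h),$$
the last label being on the long arc.

Every lift of a short arc is now covered exactly once. On its long arc, $T$ covers exactly the labels congruent to $z_T$ modulo $2v$. Call a long arc *good* if its two triangles $T,T'$ satisfy $z_T\not\equiv z_{T'}\pmod{2v}$, and *bad* otherwise. It suffices to make every long arc good.

*The number of bad arcs is even.* For a long arc $e$, the sum $z_T+z_{T'}$ is congruent modulo $2v$ to $2d_e+v$ if $e$ is good, and to $2d_e$ if $e$ is bad. So if $G$ long arcs are good, then
$$Gv+2\sum_{e\text{ long}}d_e\;\equiv\;\sum_Tz_T\;=\;-\sum_{e\text{ short}}(2x_e+hv)\;\equiv\;-2\sum_{e\text{ short}}d_e\pmod{2v}.$$
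The last step uses that the number of short arcs is even. By (1), $G+3L$ is even, and hence so is $L-G$.

*Bad arcs can be repaired in pairs.* Form a multigraph whose nodes are the long arcs, in which each short arc joins the long arcs of its two triangles. It is connected because the cover is. If a short arc $e$ joins two distinct nodes, adding $v$ to $x_e$ switches good and bad at exactly those nodes. Doing this along a path between two bad nodes repairs both and leaves the status of every other node unchanged. Repeat until no bad arc remains.

Finally, summing the labels of all triangles of the cover gives $2\sum d_e\equiv0\pmod v$. If $v$ is odd, the left side of (1) is therefore $0$ modulo $2v$. This proves the last assertion. ∎

## 4. Sufficiency in Theorem A

If $m$ and $t$ are odd, take the triangles $(0,1,2;x,x,-2x)$ for all $x\in\mathbb Z_{mt}$ not divisible by $t$.

Now let $m$ be even and $t\ge4$. Let $E$ be the half over $\mathbb Z_t$ consisting of the arcs $(0,1;d)$, $(1,2;d)$, $(2,0;d)$ with $d\ne0$. Both sides of (1) equal $3t(t-1)$. By Lemma 2(b) with $g=m$, we only need a connected double cover of $E$.

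Write $(x,y)$ for the triangle $(0,1,2;x,y,-x-y)$. We need a list of pairs in which each of $x$, $y$ and $x+y$ runs twice through $\mathbb Z_t\setminus\{0\}$. The list must be connected, where two pairs are adjacent if they have the same first coordinate, the same second coordinate, or the same sum.

**Case $t\not\equiv2\pmod4$.** Put $c=\lfloor t/2\rfloor$ and $c'=\lceil t/2\rceil$. Start with the zigzag
$$P_s=(\lceil s/2\rceil,\ c+\lfloor s/2\rfloor)\quad(1\le s<2c'),$$
$$N_s=(-\lceil s/2\rceil,\ c-\lfloor s/2\rfloor)\quad(1\le s<2c).$$
Each coordinate runs twice through the nonzero residues. In the cyclic order $P_1,\dots,P_{2c'-1},N_{2c-1},\dots,N_1$, consecutive pairs share a coordinate.

The sums $c+s$ and $c-s$ are the $2t$ consecutive integers $-c,\dots,2t-c-1$, with $\pm c$ omitted. The two pairs with sum $0$ modulo $t$ are
$$P_{c'}=(p,-p),\qquad N_c=(-q,q),\qquad\text{where } p=\lceil c'/2\rceil,\ q=\lceil c/2\rceil.$$
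Replace them by $(p,q)$ and $(-q,-p)$. Since $c$ and $c'$ are not both odd, $p+q=c'\equiv-c\pmod t$. So the new pairs supply exactly the missing sums $\pm c$.

The rest of the cycle consists of two paths. One contains $N_{c-1}$ and the other contains $P_{c'+1}$, and both these pairs have sum 1 modulo $t$. Each new pair shares its first coordinate with a remaining old pair, because $p\ne -q$. So the list is connected.

**Case $t=2r$ with $r\ge3$ odd.** First take, in both orders, the $r$ sets
$$\{1,2\},\ \{3,4\},\ \dots,\ \{t-3,t-2\},\ \{t-1,r\}.$$
In each coordinate these pairs cover $r$ twice and every other nonzero residue once.

Modulo $r$, the sets are exactly the sets $\{x,x+1\}$ with $x\in\mathbb Z_r$. So their sums represent each class modulo $r$ once. No sum is $0$ modulo $t$, since the last is $r-1$ and the others are odd. Thus $r$ is a sum, and for each $x=1,\dots,r-1$ exactly one of $2x$ and $2x+r$ is missing. Add the two pairs
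$$(x,x),\ (x+r,x+r)\quad\text{if $2x$ is missing},$$
$$(x,x+r),\ (x+r,x)\quad\text{if $2x+r$ is missing}.$$
Now both coordinates and the sum run twice through the nonzero residues.

The two pairs added for $x$ have the same sum. Each original pair reducing to $\{x,x+1\}$ is adjacent to a pair added for $x$ (if $x\not\equiv0 \bmod r$) and to a pair added for $x+1$ (if $x+1\not\equiv0 \bmod r$). So the list is connected. ∎

## 5. Two constructions for odd $t$

From now on $t\ge3$ is odd.

A *twofold triple system* on a graph $\Gamma$ is a family of 3-cliques containing each edge of $\Gamma$ exactly twice. Triples sharing a side are adjacent, which defines components. An *odd wheel* is a set of triples
$$\{o,a_1,a_2\},\ \{o,a_2,a_3\},\ \dots,\ \{o,a_\ell,a_1\}$$
with $\ell\ge3$ odd.

**Lemma 3.** *Suppose $\Gamma$ has a twofold triple system. Then there is a design on $\Gamma$ in each of the following cases.*

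*(a) $m$ is odd, and the triples can be cyclically oriented so that each edge is traversed once in each direction.*

*(b) $m$ is even, and every component contains an odd wheel.*

*Proof.* By Lemma 1, divide the edges of $\Gamma$ into long and short so that each triple has exactly one long side. For $1\le x\le(t-1)/2$, define a set $E_x$ of arcs over $\mathbb Z_t$ as follows. It contains both directions of each short edge with label $x$, and both directions of each long edge with label $-2x$.

The sets $E_x$ partition a half on $\Gamma$, because both $\pm x$ and $\pm2x$ run once through the nonzero residues. Each cyclic orientation of a triple gives a triangle in $E_x$.

(a) The given orientations partition each $E_x$ into triangles. Apply Lemma 2(a).

(b) Taking both orientations of all triples gives a double cover of $E_x$. For an odd wheel, consecutive arcs in the sequence
$$(o,a_1),\ (a_2,o),\ (o,a_3),\ \dots,\ (o,a_\ell),\ (a_1,o)$$
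lie in a common triangle. So the two orientations of $\{o,a_1,a_2\}$ lie in the same component of the cover. This property passes from a triple to any adjacent triple, so it holds for all triples.

Hence a component that contains one direction of an edge also contains the other, and so it has an even number of arcs. Apply Lemma 2(b) to each component. ∎

**Lemma 4.** *Let $t\ge5$ and $3\mid(t-1)m$. Then a $D(n,m,t)$ exists in each of the following cases.*

*(a) $m$ is odd and $n\ge3$.*

*(b) $m$ is even and $n\ge4$ is a prime power.*

*Proof.* Put $v=t$ if $t\equiv1\pmod3$, and $v=3t$ otherwise. Then $g=mt/v$ is an integer with the same parity as $m$. By Peltesohn's theorem, the elements of $\mathbb Z_v$ not divisible by $t$ split into 6-sets $\{\pm a,\pm b,\pm c\}$ with $a+b+c=0$.

For each 6-set, let $E$ consist of all arcs with label $a$, $b$ or $c$. These sets $E$ partition a half, so it suffices to partition each $E^{(g)}$. Any idempotent quasigroup $(V,\circ)$ partitions $E$ into the triangles
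$$(i,\ i\circ k,\ k;\ a,b,c),\qquad i\ne k.$$
So (a) follows from Lemma 2(a).

For (b), let $V=\mathbb F_n$, with primitive element $\omega$. Use the two quasigroups $i\circ k=i+\lambda(k-i)$ with $\lambda\in\{\omega,\omega^2\}$. Their triangles $T_\lambda(i,k)$ form a double cover of $E$, and $|E|=3n(n-1)$ is even. By Lemma 2(b), it remains to check that the cover is connected.

The triangle $T_{\omega^2}(i,i+d)$ shares its $c$-arc with $T_\omega(i,i+d)$ and its $a$-arc with $T_\omega(i,i+\omega d)$. So all triangles with first vertex $i$ lie in one component. For $i\ne i'$, the equation
$$(1-\omega)(k-i)=(1-\omega^2)(k-i')$$
has a solution $k$, and $k\ne i,i'$. Then $T_\omega(i,k)$ and $T_{\omega^2}(i',k)$ share their $b$-arc. ∎

When $n\equiv2\pmod3$, the conditions of Theorem B are exactly $t\ge5$ and $3\mid(t-1)m$. For other $n$ they exclude only $(n,m,t)=(6,1,3)$.

## 6. Sufficiency in Theorem B for odd $m$

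If $n\equiv2\pmod3$, use Lemma 4(a). If $n\equiv0,1\pmod3$ and $n\ne6$, use Mendelsohn's theorem and Lemma 3(a).

For $n=6$, take $V=\mathbb Z_5\cup\{\infty\}$. Each triangle below is taken with all five of its translates under $i\mapsto i+1$, which fixes $\infty$ and the labels. The *step* of an arc from $i$ to $j$ in $\mathbb Z_5$ is $j-i$.

**Case $t=3$, $m=2h+1\ge3$.** We partition the arcs with labels $[u]:=1+3u$, where $u\in\mathbb Z_m$. Three such labels sum to zero exactly when their $u$-values sum to $-1=2h$. Take
$$(0,2,4;\ [j],[j+h+1],[h-1-2j])\qquad(0\le j<h),$$
$$(0,3,1;\ [j],[j+h],[h-2j])\qquad(0\le j<h),$$
$$(0,1,2;\ [h],[-h],[2h]).$$
Their steps are $(2,2,1)$, $(-2,-2,-1)$ and $(1,1,-2)$, respectively.

Write $\mathbb Z_m=P\sqcup R\sqcup\{h,-h\}$, where $P=\{h-1-2j:0\le j<h\}$ and $R=\{h-2j:0<j<h\}$. No value $u$ is used twice at the same step, and the unused values are:

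| step | $-2$ | $2$ | $1$ | $-1$ |
|---|---|---|---|---|
| unused $u$ | none | $h$ | $R$ | $P\cup\{-h\}$ |

So each $u\in\mathbb Z_m$ is unused at exactly one step $s(u)$. Add the triangles
$$(\infty,0,s(u);\ [y],[u],[y]),\qquad y=-(1+u)/2 .$$
As $u$ runs through $\mathbb Z_m$, so does $y$. This completes the design.

**Case $t\ge5$.** By Lemma 2(a) we may assume $m=1$. Suppose that $A$ and $B$ are two partitions of $\mathbb Z_t\setminus\{0\}$ into ordered pairs. Suppose also that the values $y-x$ for $(x,y)\in A$, together with the values $-x-y$ for $(x,y)\in B$, cover $\mathbb Z_t\setminus\{0\}$. Then the triangles
$$(\infty,0,1;\ x,\ y-x,\ -y)\quad\text{for }(x,y)\in A,$$
$$(0,2,4;\ x,\ y,\ -x-y)\quad\text{for }(x,y)\in B$$
give a design. Indeed, up to reversal, $A$ covers the arcs at $\infty$, $B$ covers step 2, and together they cover step 1.

If $t$ is prime, let $Q$ be the group of nonzero squares and let $a\ne-1$ be a nonsquare. Take $A=\{(x,ax):x\in Q\}$ and $B=\{(x,bx):x\in Q\}$, with $b\in\{a,a^{-1}\}$. The two sets of values are the cosets $(a-1)Q$ and $-(1+b)Q$. Since $1+a=a(1+a^{-1})$, one choice of $b$ makes these cosets different, as required.

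If $t=9$, take $A=\{(8,1),(3,6),(2,7),(5,4)\}$ and $B=\{(1,2),(3,5),(4,7),(6,8)\}$. The values are $2,3,5,8$ and $6,1,7,4$.

Otherwise $t=pr$ with $p$ prime and $r\ge5$. A $D(6,r,p)$ exists, by the case $t=3$ if $p=3$, and by the prime case and Lemma 2(a) if $p\ge5$. It covers the labels in $\mathbb Z_t$ not divisible by $p$. By induction on $t$ there is a $D(6,1,r)$. Multiplying its labels by $p$ covers the remaining nonzero labels. ∎

## 7. Sufficiency in Theorem B for even $m$

Fix $m$ and $t$, and use induction on $n$.

**Initial orders.**

* For $n=5,8,11$, use Lemma 4(b).
* For $n=4$, apply Lemma 3(b) to the four triples of a 4-set.
* For $n=16$, put a $D(4,m,t)$ on each line of the affine plane of order 4.
* For $n=10$, take the distinct translates modulo 9 of $\{\infty,0,2\}$, $\{0,1,3\}$, $\{0,1,5\}$ and $\{0,3,6\}$. They form a twofold triple system. The first orbit is a wheel of length 9. Each triple of the second orbit is adjacent to this wheel, and each remaining triple is adjacent to one in the second orbit. Apply Lemma 3(b).
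* For $n=7$ and $t\ge5$, put a $D(3,m,t)$ on each line of the Fano plane.
* For $n=7$ and $t=3$, take the translates modulo 7 of the directed cycles $(0,1,2)$, $(0,2,4)$, $(0,4,1)$, $(0,3,1)$, with all labels $1\in\mathbb Z_3$. Their steps are $(1,1,5)$, $(2,2,3)$, $(4,4,6)$, $(3,5,6)$, so they doubly cover the 42 arcs with label 1. Each of the first three orbits is connected through its repeated step, and each triangle of the fourth is adjacent to all three. Apply Lemma 2(b).

**All other orders.** Write $n=4q+1+s$ with $0\le s\le3$, and put
$$f=2q-s,\qquad w=2q+1+2s.$$
Then $n=f+w$ and $w\ge5$ is odd. Also $w\ge11$ if $s\ge2$. We have $f=1$ for $n=6,12$, and $f\ge4$ otherwise.

Let $V=\mathbb Z_w\sqcup F$ with $|F|=f$. Since $n=2f+1+3s$, we have $f\equiv2\pmod3$ exactly when $n\equiv2\pmod3$. So, by induction, there is a design on the complete graph on $F$ (empty if $f=1$). It remains to find a design on the graph $\Gamma$ of all pairs not contained in $F$.

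Take all translates modulo $w$ of the first $s$ of the base triples
$$\{0,1,3\},\qquad\{0,1,4\},\qquad\{0,2,6\}.$$
Their differences are $(1,2,3)$, $(1,3,4)$ and $(2,4,6)$, so no class $\pm d$ is used more than twice. List each nonzero class $\pm d$ twice and delete the $3s$ entries used. Exactly $w-1-3s=f$ entries remain. Assign them bijectively to the points of $F$. If $o\in F$ receives $\pm d$, take the triples
$$\{o,i,i+d\},\qquad i\in\mathbb Z_w.$$
We now have a twofold triple system on $\Gamma$. Since $w$ is odd, the triples through each $o\in F$ split into odd wheels.

If $s\ge1$, the last base triple used has a difference that occurs only once among the base triples used: it is $1$, $4$ or $6$ for $s=1$, $2$ or $3$. That difference was also assigned to a point of $F$. So every translate of this triple is adjacent to a wheel. Each earlier base triple shares a difference with the next one, so each of its translates is adjacent to a translate of the next.

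Thus every component contains an odd wheel, and Lemma 3(b) gives a design on $\Gamma$. This completes the proof of Theorem B. ∎

## References

[1] T. Feng, X. Wang and Y. Chang, Semi-cyclic holey group divisible designs with block size three, *Des. Codes Cryptogr.* 74 (2015), 301–324. Numbering follows arXiv:1304.3282.

[2] T. Feng, X. Wang and R. Wei, Semi-cyclic holey group divisible designs and applications to sampling designs and optical orthogonal codes, *J. Combin. Des.* 24 (2016), 201–222. arXiv:1404.6800.

[3] L. Wang, T. Feng, R. Pan and X. Wang, The spectrum of semicyclic holey group divisible designs with block size three, *J. Combin. Des.* 28 (2020), 49–74.

[4] J. Petersen, Die Theorie der regulären graphs, *Acta Math.* 15 (1891), 193–220.

[5] N. S. Mendelsohn, A natural generalization of Steiner triple systems, in *Computers in Number Theory*, Academic Press, 1971, 323–338.

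[6] R. Peltesohn, Eine Lösung der beiden Heffterschen Differenzenprobleme, *Compositio Math.* 6 (1939), 251–257.

[7] C. J. Colbourn and A. Rosa, *Triple Systems*, Oxford University Press, 1999.

[8] M. Buratti, Old and new designs via difference multisets and strong difference families, *J. Combin. Des.* 7 (1999), 406–425.

[9] A. Rosa, On certain valuations of the vertices of a graph, in *Theory of Graphs (Rome, 1966)*, Gordon and Breach, 1967, 349–355.

[10] R. C. Mullin and E. Nemeth, An existence theorem for Room squares, *Canad. Math. Bull.* 12 (1969), 493–497.
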